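\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\def\d{{\sf d}}
\def\s{{\sf s}}
\def\E{{\sf E}}
\def\Z{\mathbb Z}
\def\bd{\boldsymbol{\cdot}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{On product-one subsequences of prescribed length over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group with small Davenport constant $\d(G)$, and let $\ell$ be a multiple of $\exp(G)$. We prove that any $\ell+\d(G)$ elements of $G$ include $\ell$ whose product in some order is $1$, provided that $|G|$ is large, $\ell\ge|G|^{1-\delta}$ for an absolute $\delta>0$, and $G$ has no element of order $\ell$. For every finite group, the same holds once $\ell$ exceeds $\sqrt{|G|\,\d(G)}$ by an explicit polylogarithmic factor. It follows that Gao's equality $\s(G)=\eta(G)+\exp(G)-1$ holds for all large groups with $\exp(G)\ge|G|^{1-\delta}$ and no element of order $\exp(G)$. The last hypothesis is needed: the equality fails for infinitely many groups with a cyclic subgroup of index $18$.
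\end{abstract}

\maketitle

\section{Introduction}

Given a finite group $G$ and a length $\ell$, one of the basic \emph{zero-sum problems} asks how many elements of $G$ are needed to force $\ell$ of them to have product one in some order. Erd\H os, Ginzburg \& Ziv \cite{EGZ} answered it for cyclic groups with $\ell=|G|$, and Gao \cite{Ga1,Ga2} expressed the answer through the Davenport constant for abelian groups with $\ell\ge|G|$. Over non-abelian groups, the exact results in the literature concern particular families. This paper deals with arbitrary finite groups, and with lengths that may be much smaller than $|G|$.

\subsection{Definitions and notations}

A \emph{sequence} $S=g_1\bd\ldots\bd g_k$ over $G$ is a finite multiset, of \emph{length} $|S|=k$, and $g^{[t]}$ stands for $t$ copies of $g$. Equal terms are regarded as different occurrences when we speak of disjoint subsequences. For $X\subset G$, the terms of $S$ inside and outside $X$ form $S\cap X$ and $S\setminus X$. Let $\pi(S)$ be the set of products of all the terms of $S$, in all orders. We say that $S$ is \emph{product-one} if $1\in\pi(S)$, and \emph{product-one free} if it has no non-empty product-one subsequence. The commutator subgroup of $H$ is $H'$, and logarithms are to base $2$. We consider the following invariants:
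\begin{enumerate}[(a)]
\item the \emph{small Davenport constant} $\d(G)$, the largest length of a product-one free sequence;
\item for a positive multiple $\ell$ of $\exp(G)$, the least length $\s_\ell(G)$ that forces a product-one subsequence of length $\ell$;
\item the \emph{Gao constant} $\E(G)=\s_{|G|}(G)$ and the \emph{Erd\H os-Ginzburg-Ziv constant} $\s(G)=\s_{\exp(G)}(G)$;
\item the least length $\eta(G)$ that forces a \emph{short} product-one subsequence, that is, one of length in $[1,\exp(G)]$.
\end{enumerate}

\subsection{Background}

Appending copies of $1$ to an extremal sequence gives
\begin{equation}\label{lower}
\s_\ell(G)\ge\ell+\d(G)\quad\text{and}\quad \s(G)\ge\eta(G)+\exp(G)-1\ge\d(G)+\exp(G).
\end{equation}
The next two conjectures are stated as in \cite{ABR}; the first was originally posed for abelian groups.

\begin{conjecture}[Gao \cite{Ga2}]\label{cgao}
Every finite group satisfies $\s(G)=\eta(G)+\exp(G)-1$.
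\end{conjecture}

\begin{conjecture}[Zhuang-Gao \cite{ZG}]\label{czg}
Every finite group satisfies $\E(G)=|G|+\d(G)$.
\end{conjecture}

Avelar, Brochero Mart\'inez \& Ribas \cite{ABR} proved both for $C_n\rtimes_sC_2$ with $s\not\equiv\pm1\pmod n$, apart from a family later settled in \cite{ORZZ}. For non-abelian groups with a cyclic subgroup whose index is the least prime divisor of $|G|$, Conjecture \ref{czg} is a theorem of Qu, Gao \& Li (see \cite[Lemma 2.2]{Qu}), and Qu, Wang \& Li \cite{QWL} showed that $\s_\ell(G)=\ell+\d(G)$ for all $\ell$. Further families are treated in \cite{Bas,HZ,QW}. For all non-cyclic groups, Qu \cite{Qu} obtained $\E(G)\le|G|+|G|/p+p-2$, where $p$ is the least prime divisor of $|G|$. Conjecture \ref{cgao} holds for abelian groups whose exponent is large in terms of $|G|/\exp(G)$ \cite{FGWZ}, but fails for $C_2^7\oplus C_6$ \cite{WZ}.

For abelian $G$, the equality $\s_\ell(G)=\ell+\d(G)$ holds if $\ell\ge|G|$ \cite{Ga2}, and is conjectured for all $\ell>\d(G)$ \cite{GHPS}. Problem 4.7 of \cite{QWL} asks whether it holds from some length onwards in every finite group, and asks for general bounds on that length.

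\subsection{The main results}

The first result answers this question.

\begin{theorem}\label{tall}
Let $G$ be a finite group, and let $\ell$ be a positive multiple of $\exp(G)$ with
$$\ell\ge1000\,\lceil\log(2|G|)\rceil^5\sqrt{|G|\,\d(G)}.$$
Then $\s_\ell(G)=\ell+\d(G)$.
\end{theorem}

This bound is weakest when $G$ has a cyclic subgroup of small index, as the groups of \cite{ABR} do. A separate argument for such groups leads to the main theorem.

\begin{theorem}\label{tmain}
Let $\delta=1/20000$. There is an effectively computable $n_0$ with the following property. If $|G|\ge n_0$, if $\ell\ge|G|^{1-\delta}$ is a multiple of $\exp(G)$, and if $G$ has no element of order $\ell$, then $\s_\ell(G)=\ell+\d(G)$.
\end{theorem}

Take $\ell=\exp(G)$ and use \eqref{lower}. Every group of order at least $n_0$, with $\exp(G)\ge|G|^{1-\delta}$ and no element of order $\exp(G)$, then satisfies Conjecture \ref{cgao}, with $\eta(G)=\d(G)+1$. The case $\ell=|G|$, together with \cite{EGZ} for cyclic groups, gives Conjecture \ref{czg} for $|G|\ge n_0$.

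The condition on element orders cannot be dropped, even if one only asks for Conjecture \ref{cgao}. This contrasts with the abelian case \cite{FGWZ} and with the case of index two \cite{ABR,QWL}.

\begin{theorem}\label{tcounter}
Let $G_m=(\Z_2\oplus\Z_3^2)\rtimes C_m$, where $6\mid m$ and a generator of $C_m$ acts by $(\varepsilon,x,y)\mapsto(\varepsilon,-x-y,-y)$. There is $m_0$ such that, for every positive multiple $m$ of $m_0$,
$$\exp(G_m)=m,\qquad \eta(G_m)\le m+10,\qquad \s(G_m)\ge2m+10.$$
In particular, Conjecture \ref{cgao} fails for $G_m$.
\end{theorem}

We do not settle Conjecture \ref{czg} for the groups of order below $n_0$, and we do not reach the range $\ell>\d(G)$ of \cite{GHPS}. The value of $\delta$ has not been optimized.

The starting point is Gao's argument \cite{Ga1}: translate the sequence by a frequent term $g$, extract product-one subsequences, and correct the length with copies of $g$. In a non-abelian group, the translation leaves a factor $g^{-1}$ between consecutive terms. Most of our work consists of producing these factors from the terms that are available.

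Section \ref{saux} collects the auxiliary results. Theorems \ref{tall}, \ref{tmain} and \ref{tcounter} are proved in Sections \ref{sall}, \ref{smain} and \ref{scounter}, respectively.

\section{Auxiliary results}\label{saux}

In Sections \ref{saux}--\ref{smain}, we put $n=|G|\ge2$, $d=\d(G)$ and $L=\lceil\log(2n)\rceil$, and $m$ is the largest order of an element of $G$. Thus $m\le d+1\le 2d$. We use the following known results.

\begin{lemma}\label{known}
\begin{enumerate}[(a)]
\item \cite{EGZ,Ol3} $\E(G)\le2n-1$.
\item (Lucchini, see \cite[Theorem 2.20]{Is}) A cyclic subgroup of index $i$ in $G$ contains a normal subgroup of $G$ of index at most $i^2$.
\item \cite{DGM} Let $Y$ be a sequence over a finite abelian group $C$, let $1\le k\le|Y|$, and let $H$ be the stabilizer of the set $\Sigma_k(Y)$ of sums of $k$ terms. Then $|\Sigma_k(Y)|\ge|H|\big(1-k+\sum_{Z\in C/H}\min\{k,|Y\cap Z|\}\big)$.
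\item \cite{YZ} Let $P$ be a finite cyclic group and $\varnothing\ne W\subset\Z$. Suppose that any $D$ terms of $P$ include a non-empty subsequence whose sum, with suitable weights from $W$, is zero. Then any $|P|+D-1$ terms include such a subsequence of length $|P|$.
\item \cite{ER} Among more than $k!(e-1)^k$ distinct $k$-sets, there are $e$ whose pairwise intersections all coincide.
\item \cite{BEN} A product-one free sequence of length $t\ge(N+1)/2$ over $C_N$ has a term of multiplicity at least $2t-N+1$.
\end{enumerate}
\end{lemma}

For $B\le H=\langle B,Y\rangle\le G$, let $\Delta(H,B,Y)$ be the least $\Delta$ such that every element of $H$ is a product of elements of $B$ and at most $\Delta$ elements of $Y\cup Y^{-1}$. Part (b) below uses the periodicity argument familiar from groups of linear growth \cite{WD}. Part (c) is the averaging method of Erd\H os \& Heilbronn \cite{EH} and Olson \cite{Ol2}.

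\begin{lemma}\label{diam}
\begin{enumerate}[(a)]
\item If $|BYB|\ge D|B|>0$, then $\Delta(H,B,Y)\le3[H:B]/D$.
\item If $H=\langle Y\rangle$, then $\Delta(H,1,Y)\le3\sqrt{mn}$.
\item Let $X=XB$ be a non-empty proper subset of a left coset of $H$, and let $\Delta\ge\Delta(H,B,Y)$ be an integer. Then some $y\in Y$ satisfies
\begin{equation}\label{gain}
|Xy\setminus X|\ge\frac{|X|}{\Delta}\Big(1-\frac{|X|}{|H|}\Big).
\end{equation}
A non-empty subset of a coset whose size repeatedly grows by at least this amount fills the coset within $2L\Delta$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Join $xB$ to $xyB$ for $y\in BY^{\pm1}B$. In this connected graph on $H/B$, closed neighbourhoods have at least $D$ vertices, and those of every third vertex of a geodesic are disjoint.

(b) Order the words in $Y\cup Y^{-1}$ by length and then lexicographically. Take the least word representing an element at maximal distance $\Delta$ from $1$. Its factors are least words too, so distinct factors represent distinct elements, and no non-empty factor is an $m$-th power. For $1\le t\le\Delta/2$, the factors of length $t$ starting at the first $\lfloor t/m\rfloor+1$ positions are distinct, since a coincidence gives a factor of length $t$ and period at most $t/m$. Hence $n\ge\sum_{t\le\Delta/2}t/m\ge(\Delta^2-1)/(8m)$.

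(c) Put $\alpha=|X|/|H|$. The function $\lambda(x)=|Xx\setminus X|$ is subadditive, vanishes on $B$, satisfies $\lambda(x^{-1})=\lambda(x)$, and has mean $|X|(1-\alpha)$ on $H$. This gives \eqref{gain}. Each step multiplies $\alpha/(1-\alpha)$ by at least $1+1/\Delta$, and this ratio lies between $1/n$ and $n$ for a non-empty proper subset.
\end{proof}

An \emph{$H$-cover} is a sequence $F$ over $H$ such that every element of $H$ is a product, in some order, of a possibly empty subsequence of $F$. For an ordered sequence $V=(v_1,\dots,v_j)$, we write
$$[V]_B=B\{1,v_1\}B\cdots\{1,v_j\}B.$$
If $[V]_B=H$, then $V$ and $j+1$ disjoint $B$-covers together form an $H$-cover.

\begin{lemma}\label{cover}
Let $B\le H$, let $\Delta\ge1$ be an integer, and let $U$ be a sequence over $H$. Suppose that, whenever fewer than $2L\Delta$ terms are deleted from $U$, the set $Y$ of remaining terms satisfies $\langle B,Y\rangle=H$ and $\Delta(H,B,Y)\le\Delta$. Then $[V]_B=H$ for an ordered subsequence $V$ of $U$ with $|V|\le2L\Delta$.
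\end{lemma}

\begin{proof}
Start with $X=B$, and repeatedly replace $X$ by $(X\cup Xy)B$ for an unused term $y$ satisfying \eqref{gain}.
\end{proof}

\begin{lemma}\label{dbound}
We have $d\le7L^2\sqrt{mn}$.
\end{lemma}

\begin{proof}
Let $S$ be product-one free of length $d$, and let $H$ be a minimal subgroup with $|S\cap H|\ge(d/L)\log(2|H|)$. Every proper subgroup of $H$ has at most half its order, so it misses more than $d/L$ terms of $S\cap H$. Suppose that $d/L\ge6L\sqrt{mn}+1$, and set aside a term $v$ of $S\cap H$. By Lemmas \ref{diam}(b) and \ref{cover}, the other terms contain an $H$-cover. Some of them then have product $v^{-1}$, a contradiction.
\end{proof}

This way of choosing a minimal subgroup, or a minimal coset, will be used several times. The next lemma is an analogue of the Tutte--Nash-Williams condition for packing spanning trees.

\begin{lemma}\label{pack}
Let $H\le K\le G$, let $X_1,\dots,X_t$ be non-empty subsets of $G$ with $X_iH=X_i$, and let $V$ be a sequence over $K$ such that
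\begin{equation}\label{packcond}
|V\setminus M|\ge\sum_{i=1}^t\frac{|X_iK|-|X_iM|}{|M|}\qquad\text{whenever }H\le M\le K.
\end{equation}
Then $V$ has disjoint ordered subsequences $V_i$ with $X_i[V_i]_H=X_iK$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $[K:H]$, and then on $\sum(|X_iK|-|X_i|)$.

Suppose that equality holds in \eqref{packcond} for some $H<M<K$, and put $q=|V\setminus M|$. The induction hypothesis applies to $M\le K$, the sets $X_iM$ and the sequence $V\setminus M$. For $H\le M_1\le M$, subtracting the equality for $M$ from \eqref{packcond} for $M_1$ gives
$$|(V\cap M)\setminus M_1|\ge\sum_i\frac{|X_iM|-|X_iM_1|}{|M_1|}+q([M:M_1]-1).$$
So the hypothesis also applies to $H\le M$ and $V\cap M$, with the sets $X_i$ and $q$ copies of $H$. The second application produces each $X_iM$, and also the factor $M$ that follows each term used in the first application. Concatenation gives the $V_i$.

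Otherwise \eqref{packcond} is a strict inequality between integers for all $H<M<K$. Choose $i$ with $X_i\ne X_iK$; if there is none, we are done. Taking $M=\langle H,V\rangle$ shows that $X_iM=X_iK$, so $X_iv\not\subset X_i$ for some term $v$. Delete $v$ and replace $X_i$ by $(X_i\cup X_iv)H$. Condition \eqref{packcond} is preserved, and induction applies.
\end{proof}

\begin{lemma}\label{full}
If a sequence $U$ over $H$ contains $8L$ disjoint $H$-covers, then $\pi(U)$ is a coset of $H'$.
\end{lemma}

\begin{proof}
Let $X$ be a subset of a coset of $H'$, of density $\alpha$, and let $c=yx(xy)^{-1}$ for uniformly random $x,y\in H$. By Schur's lemma, the mean of $c$ acts on an irreducible representation of degree $k$ as the scalar $k^{-2}$. The projection of the indicator function of $X$ on the linear characters has squared norm $\alpha|X|$. Hence the mean of $|X\cap Xc|$ is at most $\alpha|X|+(1-\alpha)|X|/4$.

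Thus, for some $x,y$, the set $X\{xy,yx\}$ exceeds $X$ in size by at least $|X|(1-\alpha)/2$. Two covers provide $x$ and $y$. Starting with $X=\{1\}$, we reach a whole coset of $H'$ within $4L$ steps by Lemma \ref{diam}(c). We then append the unused terms.
\end{proof}

We say that a sequence $T$ is \emph{$H$-closed} if the terms of $T\setminus H$ can be ordered as $u_1,\dots,u_J$ so that
\begin{equation}\label{closed}
y_0u_1y_1\cdots u_Jy_J=1\quad\text{and}\quad y_0y_1\cdots y_J\in\pi(T\cap H)H'
\end{equation}
for some $y_0,\dots,y_J\in H$. Such a sequence is also $K$-closed for every $K\ge H$.

\begin{lemma}\label{flex}
An $H$-closed sequence $T$ containing $8L[G:H]$ disjoint $H$-covers is product-one.
\end{lemma}

\begin{proof}
Let $K\ge H$ be minimal with $|T\setminus K|\le8L([G:K]-1)$, and put $t=8L[G:K]$. By minimality, $|(T\cap K)\setminus M|\ge t([K:M]-1)$ for $H\le M\le K$. Lemma \ref{pack} gives disjoint ordered subsequences $V_1,\dots,V_t$ of $(T\cap K)\setminus H$ with $[V_i]_H=K$. Dropping the terms that do not enlarge the partial products, we may assume that $|V_i|<[K:H]$. Adding $[K:H]$ of the $H$-covers to each $V_i$, we obtain $t\ge|T\setminus K|+8L$ disjoint $K$-covers.

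Now write \eqref{closed} for $K$. Each of $y_1,\dots,y_J$ is a product of terms from its own cover. By Lemma \ref{full}, all the remaining terms of $T\cap K$ can be ordered with product $y_0$.
\end{proof}

The next lemma provides a substitute for a term of high multiplicity.

\begin{lemma}\label{pairs}
Let $B$ be an abelian quotient of a subgroup of $G$, written additively, and let $V$ be a sequence over $B$ with $|V|\ge10L\sqrt{ndL}$. There are a subgroup $N$ and a coset of $N$ that contains $j\le\d(N)$ disjoint pairs $\{a_i,b_i\}$ of terms of $V$ and $d$ further terms, such that $\sum_{i=1}^j\{a_i,b_i\}$ is a coset of $N$.
\end{lemma}

\begin{proof}
If some term occurs at least $d$ times, take $N=0$ and $j=0$. Otherwise put $E=10\sqrt{ndL}\ge10d$, and choose a minimal coset, of a subgroup $N$, containing at least $E\log(2|N|)$ terms. We discard the terms outside it. Each proper subcoset misses more than $E$ terms. Let $N_1\le N$ be maximal such that the sumset of some $j\le\d(N_1)$ disjoint pairs is a coset of $N_1$. As $E-2d\ge d$, it is enough to prove that $N_1=N$.

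Suppose not, and remove those $j$ pairs. The remaining terms form at least $(E-2d)^2/2\ge32ndL$ pairs that are incongruent modulo $N_1$. For a non-trivial cyclic subgroup $C$ of $N/N_1$, a \emph{$C$-pair} is a pair whose difference lies in $C\setminus\{0\}$.

If there are no $|C|-1$ disjoint $C$-pairs, then a maximal disjoint family covers fewer than $2|C|\le4d$ terms. The uncovered terms in any one coset of $C$ are congruent modulo $N_1$, so there are at most $d|N_1|$ of them. Hence there are at most $2|C|\cdot5d|N_1|$ $C$-pairs. Moreover,
$$\sum_C|C|\le\sum_{x\in N/N_1}\frac{\ord x}{\varphi(\ord x)}\le L[N:N_1].$$
If this happened for every $C$, there would be at most $10ndL$ incongruent pairs. So we can choose a minimal $C$ having $|C|-1$ disjoint $C$-pairs.

By minimality, each $C_1<C$ misses at least $|C|-|C_1|\ge[C:C_1]-1$ of their differences. By Lemma \ref{pack}, the subset sums of these differences cover $C$. Adding these pairs to the earlier ones gives a coset of the preimage $N_2$ of $C$. Since $j+|C|-1\le\d(N_1)+\d(C)\le\d(N_2)$, this contradicts the choice of $N_1$.
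\end{proof}

\begin{lemma}\label{word}
Let $g,w_1,\dots,w_j\in K$, and let $e_0,\dots,e_j$ be integers with sum $e\ge|K'|$. Then
$$g^{e_0}w_1g^{e_1}\cdots w_jg^{e_j}\in\pi(w_1\bd\ldots\bd w_j\bd g^{[e]}).$$
\end{lemma}

\begin{proof}
Write the element as $g^bw$, where $w$ is the word $w_1\cdots w_j$ with $k\ge0$ letters $g$ inserted, $b+k\equiv e\pmod{\ord g}$, and $k$ is minimal. Let $w^{(i)}$ be obtained from $w$ by keeping only the first $i$ inserted letters. The elements $g^{-i}w^{(i)}$, $0\le i\le k$, lie in one coset of $K'$.

If $k\ge|K'|$, two of them coincide, say for $i<i'$. Cancelling the part after the $i'$-th inserted letter shows that the inserted letters number $i+1,\dots,i'$ can be moved to the front of $w$ without changing its value. This contradicts minimality. Hence $k<e$, and we may take $b=e-k$.
\end{proof}

\section{On the general bound: Proof of Theorem \ref{tall}}\label{sall}

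By \eqref{lower}, only the upper bound is needed. Let $|S|=\ell+d$ and $\ell\ge\ell_0=1000L^5\sqrt{nd}$. Removing product-one subsequences of length $n$ by Lemma \ref{known}(a), we may assume that $\ell<\ell_0+2n$. Then $|S|\le2^{10}L^5n$, so $\log|S|+1\le9L$.

\subsection{The choice of a subgroup}

Since $\sum_{s\le n}1/s\le L$, there are $s$ and $h$ with $sh\ge\ell/L$ such that $s$ distinct elements each occur at least $h$ times in $S$. Put $\sigma=s/L$, and let $H$ be a minimal subgroup containing at least $\sigma\log(2|H|)$ of these elements. Each proper subgroup of $H$ misses more than $\sigma$ of those in $H$. Deleting at most $\sigma h/4$ terms leaves at most $\sigma/2$ of them with fewer than $h/2$ copies. As $\sigma h\ge\ell/L^2$, we obtain:
\begin{itemize}
\item[$(*)$] After any deletion of at most $\ell/(4L^2)$ terms from $S$, the elements of $H$ that still occur at least $h/2$ times generate $H$, and there are at least $\sigma/2$ of them.
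\end{itemize}

\subsection{An $H$-closed sequence}

Apply Lemma \ref{pairs} to the image of $S\cap H$ in $H/H'$. We obtain $H'\le N\le H$ and $g\in H$ such that $gN$ contains $j\le\d(N)$ pairs as in that lemma and $d$ further terms, which we call \emph{spare}. Let $W$ consist of all other terms of $S$, and fix a product-one free sequence $R$ over $N$ of length $j$.

A \emph{block} is an ordered subsequence. If it has product $b$ and length $k$, its \emph{normalized product} is $bg^{-k}$. For $k=\lfloor\log|S|\rfloor,\dots,1$ in turn, cut the unused terms of $W\setminus H$ into as many blocks of length $2^k$ as possible. While more than $d$ of these blocks remain, accept a non-empty family whose normalized products form a product-one sequence. Then dissolve the remaining blocks. Fewer than $(d+1)2^k$ terms of $W\setminus H$ are now unused. Thus each stage accepts at most $2d+1$ blocks, and at most $2d+1$ terms of $W\setminus H$ survive all stages.

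Next, suppose that more than $d-j$ terms $w$ of $W$ are unused. The elements $wg^{-1}$, together with $R$, have a non-empty product-one subsequence, which is not contained in $R$. Accept the corresponding terms $w$ as blocks of length one. Repeat until only $t\le d-j$ terms of $W$ are unused.

Let $T$ consist of the products of the accepted blocks, one term of each pair, and $j+t$ spare terms. It represents exactly $|S|-t-j-(d-j-t)=\ell$ terms of $S$. So it suffices to prove that $T$ is product-one.

Concatenating the relations above gives a word of value $1$. Its letters are the block products, elements of $N$, and powers of $g$ of total exponent $-(\ell-2j-t)$. Since $g^\ell=1$ and the other $2j+t$ terms of $T$ lie in $gN$, the letters of this word that lie in $H$ have the same product as $T\cap H$ modulo $N$. A suitable choice from the pairs makes these products agree modulo $H'$. Then $T$ is $H$-closed. It contains all but at most $d$ terms of $S\cap H$, and
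$$J=|T\setminus H|\le(2d+1)(\log|S|+1)\le27dL.$$
If $H=1$ we are done, so assume that $H\ne1$.

\subsection{Ordering the terms}

Put
$$\mu=\min\{|H|/\sigma,\sqrt{nd}\},\qquad Q=\frac{\ell}{96L^3\mu},\qquad D=\frac{96L^3[G:H]}{Q}.$$
By Lemma \ref{diam}(a,b), every generating set $Y$ given by $(*)$ has $\Delta(H,1,Y)\le6\mu$. Moreover $d+12L\mu Q\le\ell/(4L^2)$. Hence Lemma \ref{cover} gives $\lfloor Q\rfloor$ disjoint $H$-covers in $T$, each of length at most $12L\mu$. Outside them, $T$ still contains at least $h/2$ copies of each element of a generating set $Y$ of $H$. From $\ell\ge\ell_0$ we get
\begin{equation}\label{budget}
Q\ge10L^2\ge20L\qquad\text{and}\qquad JD\le\frac{27\cdot96^2L^7nd}{\ell\sigma}\le\frac{\ell}{2\sigma L^2}\le\frac h2.
\end{equation}
Call a term $u$ of $T\setminus H$ \emph{large} if $|HuH|\ge D|H|$. We split into two cases.

\begin{enumerate}[(1)]
\item \emph{At least $Q/2$ terms are large.} Let $K\ge H$ be minimal containing at least $\frac{Q}{2L}\log(2[K:H])$ large terms. Then $K\ne H$, and every $M$ with $H\le M<K$ misses more than $Q/(2L)$ of them. As long as at most $Q/(2L)$ have been used, the others generate $K$ together with $H$, and Lemma \ref{diam}(a) applies with the present $D\le[K:H]$.

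By Lemma \ref{cover}, a $K$-cover can therefore be formed from at most $6L[K:H]/D$ large terms and at most $12L[K:H]/D$ of the $H$-covers. Forming $8L[G:K]$ of them requires at most $48L^2[G:H]/D=Q/(2L)$ large terms and at most $Q/L$ of the $H$-covers, which are available. By Lemma \ref{flex}, applied to $K$, the sequence $T$ is product-one.

\item \emph{Fewer than $Q/2$ terms are large.} Take a relation \eqref{closed}, and put $H_i=H\cap u_iHu_i^{-1}$, so that $[H:H_i]=|Hu_iH|/|H|$. For $x\in H_i$, the move
$$(y_{i-1},y_i)\longmapsto(y_{i-1}x^{-1},\;u_i^{-1}xu_iy_i)$$
preserves the value of the word. It multiplies $y_0\cdots y_JH'$ by $z_i(x)=x^{-1}u_i^{-1}xu_iH'$, and $z_i:H_i\to H/H'$ is a homomorphism.

Every left coset of $H_i$ contains a product of fewer than $[H:H_i]$ elements of $Y$. For $i=1,\dots,J$ in turn, use a move to make $y_{i-1}$ such a product. The total change in $H/H'$ lies in the product of the subgroups $z_i(H_i)$, which is already the product of at most $L$ of them. So at most $L$ further moves restore \eqref{closed}, altering at most $2L$ of the $y_i$.

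Among $y_0,\dots,y_{J-1}$, use one cover for each element that was altered or precedes a large term. The others need at most $JD\le h/2$ terms from $Y$ in total. By \eqref{budget}, at least $8L$ covers are untouched. By Lemma \ref{full}, the remaining terms of $T\cap H$ can be ordered with product $y_J$. Hence $T$ is product-one.\qed
\end{enumerate}

\section{On groups with a large cyclic subgroup: Proof of Theorem \ref{tmain}}\label{smain}

Throughout this section $n$ is sufficiently large, and all estimates are uniform and effective. If $m<n^{1-1/4000}$, then $\sqrt{nd}\le3Ln^{1-1/16000}$ by Lemma \ref{dbound}, and Theorem \ref{tall} applies. So assume that $m\ge n^{1-1/4000}$. Since $m\mid\ell$ and $\ell\ne m$, we have $\ell\ge2m$. By Lemma \ref{known}(a), we may assume that $2m\le\ell\le3n$. Suppose, for a contradiction, that $S$ has length $\ell+d$ and no product-one subsequence of length $\ell$.

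By Lemma \ref{known}(b), $G$ has a normal cyclic subgroup $A_0$ of index $r_0\le n^{1/2000}$. Let $A$ be the group of $r_0$-th powers in $A_0$, and put
$$r=[G:A]\le n^{0.001},\qquad e=\exp(G/A).$$
Every subgroup of $A$ is normal in $G$, and $m\ge n/r$.

We claim that $e|A|$ divides $\exp(G)$. It suffices to compare $p$-parts for primes $p$ dividing $|A|$. Let $x$ be a $p$-element of order $e_p$ modulo $A$. If $\langle x\rangle$ contains the Sylow $p$-subgroup of $A$, then $\ord x=e_p|A|_p$. Otherwise $\langle x\rangle\cap A_0\le A$, so $e_p\mid r_0$ and $e_p|A|_p$ divides $|A_0|$. This proves the claim.

\subsection{Terms of small multiplicity}\label{sub1}

We show that fewer than $n^{0.99}$ terms of $S$ have multiplicity below $n^{1/3}$. Otherwise $S$ has at least $n^{0.65}$ distinct terms. Choose a minimal coset $Mx$ with $|S\setminus Mx|\le n^{0.6}\log[G:M]$, and let $N$ be the normal closure of $M$ in $K=\langle M,x\rangle$. After any deletion of at most $n^{0.6}$ terms from $S\cap Mx$, the remaining terms lie in no proper subcoset. So they generate $K$, their quotients $y'y^{-1}$ generate $M$, and at least $n^{0.64}$ of them are distinct.

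We enlarge a subset $X$ of a coset of $N$, starting with $\{1\}$. At each step, choose disjoint sets $Y_1,\dots,Y_L$ of at most $L$ unused terms of $S\cap Mx$, each generating $K$. Starting with $M$, adjoin the conjugates by $Y_1$, then those by $Y_2$, and so on. The subgroup at least doubles each time until it is normal, so we reach $N$. Hence $N$ is generated by the elements $py'y^{-1}p^{-1}$, where $y,y'$ are unused terms and $p$ is a product of at most $L$ other unused terms. There are at least $n^{0.64}$ such elements.

By Lemma \ref{diam}(a,c), some set $Xp\{y,y'\}$ exceeds $X$ in size by the amount in \eqref{gain}, with $\Delta=\lfloor3n^{0.36}\rfloor$. We reach a whole coset within $6Ln^{0.36}$ steps, having used far fewer than $n^{0.6}$ terms and omitted one term at each step. Since $d\ge m-1$, we can append terms of $S\cap Mx$ to reach length $\ell$. The resulting products fill $x^\ell N=N$, a contradiction.

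\subsection{Terms acting strongly on $A$}\label{sub2}

We show that a coset $xA$ with $|[A,x]|>n^{0.02}$ contains fewer than $n^{0.99}$ terms. Suppose not. Let $xax^{-1}=a^\rho$ on $A$, and put $P=[A,x]=A^{\rho-1}$. Then $1+\rho+\dots+\rho^{e-1}$ annihilates $P$.

Lemma \ref{known}(d) applies to $P$ with the weights $1,\rho,\dots,\rho^{e-1}$ and $D=2eL^2$. Indeed, $\binom DL\ge(2eL)^L>nL!e^L$, so any $D$ terms of $P$ have more than $L!e^L$ subsets of size $L$ with the same product. By Lemma \ref{known}(e), used as in \cite{ES}, they contain $e$ disjoint non-empty subsequences with equal products. We give these the $e$ different weights.

Group $S$ into blocks of $e$ terms from a common coset of $A$, losing fewer than $r^2$ terms. The block products lie in $A$. Put $k=[A:P]$, so that $ek\le n^{0.98}$. By Lemma \ref{known}(a) for $A/P$, we can group the blocks into \emph{long blocks} of $k$ blocks with product in $P$. We treat the blocks from $xA$ separately, and lose at most $4k$ blocks.

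The integer $j=\ell/(ek)$ is a multiple of $|P|$, since $e|A|$ divides $\ell$. As $D<n^{0.002}$, there are at least $j+D-1$ long blocks, and at least $D$ come from $xA$. Select $j+D-1$ long blocks including $D$ from $xA$. Repeated use of Lemma \ref{known}(d) gives $j$ of them with weighted product $1$. One of these, $Z$, comes from $xA$. Multiplying all weights by a power of $\rho$, we may assume that $Z$ has weight $1$. Insert each other chosen long block of weight $\rho^i$ after the first $i$ terms of $Z$ (compare \cite{Bas,Qu}). This gives a product-one sequence of length $\ell$, a contradiction.

\subsection{A coset containing many terms}

Let $S_1$ consist of the terms $y$ of $S$ that have multiplicity at least $n^{1/3}$ and satisfy $|[A,y]|\le n^{0.02}$. By Subsections \ref{sub1} and \ref{sub2}, $|S|-|S_1|\le2n^{0.991}$. For a subgroup $M$, put
$$\tau(M)=n^{3/4}\log[G:M]+\begin{cases}m/2&\text{if }|M|\le\sqrt n,\\0&\text{otherwise.}\end{cases}$$
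Choose a minimal coset $Mx$ with $|S_1\setminus Mx|\le\tau(M)$. Let $S_2=S_1\cap Mx$, and let $K$ be generated by its terms. Then $|S_2|\ge\ell+m/2-o(m)$, and
\begin{equation}\label{robust}
|S_2\setminus M_1x_1|>\tau(M_1)-\tau(M)\ge n^{3/4}\quad\text{for every coset }M_1x_1\subsetneq Mx.
\end{equation}
In particular $M\le K$ and $x\in K$. If $|M|>\sqrt n$, then $|S|-|S_2|\le3n^{0.991}=o(m)$.

\smallskip
\emph{Claim. There is a subsequence $F$ of $S_2$ with $|F|\le n^{0.1}$ such that $\pi(F)$ is a coset of $K'$.}

For terms $y,z$ of $S_2$, let $c=zy(yz)^{-1}$, and let $N_c$ be its normal closure in $K$. Work modulo $[A,y][A,z]$, which has order at most $n^{0.04}$. There, the centralizer $C$ of the image $\overline A$ of $A$ is normal and contains $y$ and $z$. The transfer $C\to\overline A$ is the map $u\mapsto u^{[C:\overline A]}$, so the cyclic group $C'\cap\overline A$ has order at most $r$. Hence $|C'|\le r^2$, and $|N_c|\le n^{0.042}$.

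Let $X$ be a non-empty proper subset of a coset of $N_c$ in $K$. Then $Xpcp^{-1}\not\subset X$ for some $p\in K$. As $c$ has at most $|N_c|$ conjugates in $K$, we may take $p$ to be a product of fewer than $|N_c|$ elements occurring in $S_2$. The set $Xp\{yz,zy\}$ is larger than $X$. So at most $2|N_c|^2$ terms yield a whole coset of $N_c$. Finally, $K'$ is the product of at most $L$ groups $N_c$. We use at most $2Ln^{0.084}\le n^{0.1}$ terms, and these are available since all multiplicities in $S_2$ are at least $n^{1/3}$. This proves the claim.

\smallskip
Write $B=MK'/K'$ additively, and give a term $y$ of $S_2$ the \emph{value} $yx^{-1}K'\in B$. Since $x^\ell=1$, the claim shows that no subsequence of $S_2$ of length $\ell$ containing $F$ has total value $0$. The group $B$ has a cyclic subgroup of index at most $r$, so $B\simeq C_q\oplus B_0$ with $q=\exp(B)\le m$ and $|B_0|\le r$. Put $f=\exp(B_0)$. Then $f\mid q\mid\ell$, the group $C=fB$ has order $q/f$, and multiplication by $f$ on $B$ has a kernel of order at most $r^2$.

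Cut $S_2$ into blocks of $f$ equal terms, losing at most $4fn^{2/3}$ terms. Set aside at most $|F|$ blocks containing $F$, and let $Y$ be the sequence over $C$ of the values of the other blocks. At most $n^{0.7}$ terms of $S_2$ are not represented in $Y$. Let $k$ be the total number of blocks minus $\ell/f$. Then
$$fk\ge|S_2|-\ell-n^{0.7}\ge m/3\qquad\text{and}\qquad|Y|>k+|C|.$$
We have $\Sigma_k(Y)\ne C$, since otherwise we could omit $k$ blocks and leave total value $0$. Let $H$ be the stabilizer of $\Sigma_k(Y)$, and put $i=[C:H]\ge2$. Then $fi\le q\le m$, and Lemma \ref{known}(c) gives
\begin{equation}\label{dgm}
\sum_{Z\in C/H}\min\{k,|Y\cap Z|\}\le k+i-2.
\end{equation}
Hence some $Z$ has $|Y\cap Z|\ge k$. Let $N$ be the preimage in $K$ of $\{b\in B:fb\in H\}$. It contains $K'$, and $M_1=M\cap N$ has index $i$ in $M$. The terms of the blocks with value in a given $Z$ lie in a single coset of $M_1$. There are two cases.

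\begin{enumerate}[(1)]
\item \emph{Exactly one $Z$ has $|Y\cap Z|\ge k$.} By \eqref{dgm}, a coset of $M_1$ misses at most $fi+n^{0.7}$ terms of $S_2$. By \eqref{robust}, $i\ge n^{0.74}$, so $|M_1|\le\sqrt n<|M|$. Using \eqref{robust} again, we get $fi+n^{0.7}>m/2$. This coset contains at least $|S_2|-m-n^{0.7}\ge d+m-o(m)$ terms.

\item \emph{At least two cosets $Z$ have $|Y\cap Z|\ge k$.} By \eqref{dgm}, $i>k$. Hence $fi\ge m/3$ and $|M|\ge i>\sqrt n$. It follows that $d-o(m)\le fk<fi\le m$, so $d=m+o(m)$ and $f(i-k)=o(m)$. By \eqref{dgm}, there are exactly two such cosets, and at most $i-k$ terms of $Y$ lie outside them. So one coset of $M_1$ contains at least $(\ell+d)/2-o(m)\ge d+m/2-o(m)$ terms.
\end{enumerate}
In both cases $q\ge fi\ge m/3$. Thus $|H|\le3$ and $|K'|\,[G:K]\le n/q\le3r$. We have found a subsequence $V$ of $S\cap K$, lying in one coset of $N$, such that
\begin{equation}\label{structure}
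|V|\ge d+0.45m,\qquad |N|\le9r^3,\qquad |S\setminus K|\le3n^{0.991}.
\end{equation}

\subsection{Completion of the proof}

Put $c=|N|\ge|K'|$, and let $g$ be a most frequent term of $V$. It occurs at least $m/c\ge n^{0.996}/9$ times. A \emph{packet} is an ordered subsequence of $V$, of length at most $c$, for which the product of the elements $vg^{-1}$ is $1$. Any $c$ terms of $V$ contain a non-empty packet, since $vg^{-1}\in N$. After removing fewer than $c$ terms other than $g$, we may assume that $V$ is a disjoint union of packets, each copy of $g$ being a packet by itself, and that $|V|\ge d+0.4m$. Let $W$ consist of the other terms of $S$.

Let $A_1$ be the group of $|K'|$-th powers in $A\cap K$. Its index in $G$ is at most $9r^3$. It is central in $K$, because $[b^j,y]=[b,y]^j$ for $b\in A\cap K$ and $y\in K$. Let $\omega\le9r^3$ be the order of $g$ modulo $A_1$, and put $a=g^\omega$. For an ordered subsequence $W_0=(w_1,\dots,w_j)$ of $W$, let $P\le\langle a\rangle$ be generated by the $[a,w_i]$, and put $\alpha=\ell-j$. Note that $\omega|P|\le\ord g\le m$. We claim that $W_0$ can be chosen so that
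\begin{equation}\label{admissible}
w_1g^{-1}\cdots w_jg^{-1}\in P\qquad\text{and}\qquad\omega|P|+0.05m\le\alpha\le|V|.
\end{equation}

By the definition of $d$, there is $W_0$ with $j\ge|W|-d$ for which this product is $1$. Then $0.4m\le|V|-d\le\alpha\le|V|$. This proves \eqref{admissible} if $\omega|P|\le m/3$ or $\alpha\ge1.1m$.

Otherwise $[G:P]\le27r^4$. While $\alpha<1.1m$, we have $j>0.9m$, so by \eqref{structure} there are $[G:P]$ consecutive terms of $W_0$ in $K$. Among them is a non-empty run for which the product of the $w_ig^{-1}$ lies in $P$. Delete this run. The group $P$ does not change, since $K$ centralizes $a$, and the whole product stays in the normal subgroup $P$. The process ends with $1.1m\le\alpha\le1.1m+27r^4\le|V|$, which gives \eqref{admissible}.

Let $u_1,\dots,u_t$ be the terms of $W_0$ outside $K$, in order, and write
$$w_1g^{-1}\cdots w_jg^{-1}g^\ell=y_0u_1y_1\cdots u_ty_t.$$
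Here $y_i$ is a word in terms of $W_0\cap K$ and additional powers of $g$. If these powers have total exponent $e_i$, then $\sum e_i=\alpha$. For $i\ge1$, consider the move that multiplies $y_i$ by $g^\omega$ and $y_0$ by $g^{-\omega}$. It preserves $\sum e_i$, and it multiplies the value of the word by $p_iap_i^{-1}a^{-1}$, where $p_i=u_1\cdots u_i$. These $t$ elements generate $P$: all the $p_i$ act trivially on a quotient of $\langle a\rangle$ if and only if all the $u_i$ do.

Using these moves and their inverses, arrange that $c\le e_i<c+\omega$ for $i\ge1$. The value of the word still lies in $P$. Fewer than $|P|$ further moves, without inverses, make it $1$. By \eqref{structure} and \eqref{admissible}, we then have $e_0\ge\alpha-t(c+\omega)-\omega|P|\ge c$ as well.

Put $\Gamma=2c(t+1)=O(n^{0.994})$, and reserve $\Gamma+c$ copies of $g$ from $V$. Since $\Gamma\le\alpha\le|V|$, we can select other packets of total length $\lambda\in[\alpha-\Gamma-c,\alpha-\Gamma]$. Assign them one at a time to the indices $0,\dots,t$, so that index $i$ receives total length at most $e_i-c$. This is possible: if a packet fitted nowhere, the length already assigned would exceed $\sum(e_i-2c)=\alpha-\Gamma$.

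For each packet assigned to $i$, append its word $\prod vg^{-1}=1$ to $y_i$. The additional powers of $g$ in $y_i$ now have total exponent $e_i'\ge c$, and $\sum e_i'=\alpha-\lambda\le\Gamma+c$. By Lemma \ref{word}, $y_i$ is a product of its terms from $W_0$, its packets, and exactly $e_i'$ reserved copies of $g$. We obtain a product-one subsequence of $S$ of length $j+\lambda+(\alpha-\lambda)=\ell$. This contradiction proves the theorem.\qed

\section{On Gao's Conjecture: Proof of Theorem \ref{tcounter}}\label{scounter}

Let $Q=\Z_2\oplus\Z_3^2$, let $z$ generate $C_m$, and let $\rho$ be its action on $Q$. The powers of $\rho$ are the six maps $(\varepsilon,x,y)\mapsto(\varepsilon,\pm(x+jy),\pm y)$, with equal signs. One checks that $\sum_{k=0}^5\rho^{ik}=0$ for every $i$. Hence $(qz^i)^6=z^{6i}$ for $q\in Q$, and $\exp(G_m)=m$. We assume that $m$ is a large multiple of $36$.

\subsection{The Erd\H os-Ginzburg-Ziv constant}

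Consider the sequence of length $2m+9$ formed by
\begin{itemize}
\item the terms $qz^2$, where $q$ runs over $0^{[m-1]}\bd(1,0,1)^{[5]}\bd(0,1,0)^{[2]}$;
\item the terms $qz^3$, where $q$ runs over $0^{[m-1]}\bd(1,1,0)\bd(1,0,1)\bd(1,1,1)\bd(1,1,-1)$.
\end{itemize}
Projecting onto $C_m$ shows that a product-one subsequence of length $m$ lies entirely in one of the two lists. It therefore uses some $q\ne0$.

In the first list, $z^2$ fixes the coordinates $\varepsilon$ and $y$. So the number of terms with $q=(1,0,1)$ is divisible by $6$, hence zero. One or two copies of the fixed vector $(0,1,0)$ cannot cancel.

In the second list, $z^3$ acts as $-1$. The coordinate $\varepsilon$ shows that two or four of the vectors $(1,0),(0,1),(1,1),(1,-1)$ would have a signed sum equal to zero in $\Z_3^2$. No two of them are proportional. Moreover, $\pm(1,1)\pm(1,-1)$ has a zero coordinate, while $\pm(1,0)\pm(0,1)$ has none. Hence $\s(G_m)\ge2m+10$.

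\subsection{The $\eta$-constant}

We have $\d(Q)=\d(C_3\oplus C_6)=7$ by \cite{Ol1}. Call a non-empty sequence over $Q$ \emph{balanced} if its sum becomes zero after a suitable power of $\rho$ is applied to each term.

Any four terms contain a balanced subsequence. Indeed, three terms with $y=0$ have two equal subset sums, since $2^3>6$. Two terms with $y\ne0$ and the same $\varepsilon$ are balanced. In the remaining case, exactly two terms have $y\ne0$, and their weighted sums include every $(1,x,0)$. If one of the other two terms has $\varepsilon=1$, we are done. If not, both lie in a group of order $3$, and they contain a balanced subsequence.

Suppose that $S$ has length $m+10$ and no short product-one subsequence. The subgroup $A=\langle z^6\rangle$ is central, of order $N=m/6$ and index $108$. Cut $S$ into blocks of six terms from a common coset of $A$, losing at most $540$ terms. The block products form a product-one free sequence over $A$, of length between $N-89$ and $N-1$. By Lemma \ref{known}(f), all but at most $88$ of them equal one element $a$, which must generate $A$.

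Fewer than $200$ blocks with product $a$ are non-constant. Otherwise we could form $46$ disjoint pairs of them, each pair from a common coset, and exchange two different terms within each pair. This would give at least $92$ products different from $a$, with $a$ still the most frequent product, contrary to the previous paragraph. So all but at most $2300$ terms of $S$ lie in blocks $v^{[6]}$ with $v^6=a$.

There are $108$ elements with sixth power $a$, so some $h$ occurs at least $m/200$ times in these blocks. Since $36\mid m$ and $h^6$ generates $A$, we have $G_m=Q\rtimes\langle h\rangle$, and $h$ acts as $\rho^{\pm1}$. Replace each of these blocks by $h^{[6]}$. We obtain
$$h^{[m-k]}\bd U,\qquad k\ge1,\qquad|U|=k+10\le2300.$$
This sequence has no short product-one subsequence either. Indeed, an ordering of one would have at most $|U|+1$ runs of $h$. Original blocks could be substituted for all but at most five letters of each run, with the remaining letters taken from original blocks $h^{[6]}$.

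Write the terms of $U$ as $u=q_uh^{a_u}$, with $a_u\in\Z_m$, and put $c=12000$. Call a subsequence $I$ of $U$ \emph{near} if $\sum_{u\in I}a_u\equiv\sigma_I\pmod m$ for an integer $\sigma_I$ with $|\sigma_I|\le c$. Consider the following conditions on integers $b_u$:
\begin{equation}\label{lift}
b_u\equiv a_u\pmod 6,\qquad\sum_{u\in I}b_u=\sigma_I\quad\text{for every near }I.
\end{equation}
Writing $b_u=r_u+6x_u$ with $0\le r_u\le5$ turns them into an integer linear system in the $x_u$ that is solvable modulo $m$. This system belongs to a finite list that does not depend on $m$. By the Smith normal form, a system with no integer solution is unsolvable modulo some positive integer. Hence, if $m$ is a multiple of a suitable $m_0$, then \eqref{lift} has a solution, and the $|b_u|$ may be bounded by an absolute constant.

Suppose that $(q_u)_{u\in I}$ is balanced, and let $\beta\ge c$ satisfy $\beta\equiv-\sum_{u\in I}a_u\pmod m$. Then $I\bd h^{[\beta]}$ is product-one: put at most five copies of $h$ before each term to obtain the required weight, and put the rest at the end. If $I$ is not near, we can take $c<\beta<m-c$, which gives a short product-one subsequence. So every balanced $I$ is near. As $|U|=k+10$, one of the following cases occurs.

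\begin{enumerate}[(1)]
\item \emph{At least $k+3$ terms have $b_u\ge1$.} Extracting balanced subsequences until at most three of these terms remain, we obtain a balanced $I$ with $|I|\ge k$. By \eqref{lift}, $\sigma_I\ge|I|$. Taking $\beta=m-\sigma_I\le m-k$ gives a short product-one subsequence.

\item \emph{At least eight terms have $b_u\le0$.} As $\d(Q)=7$, some non-empty $I$ among them has $\sum_{u\in I}q_u=0$, and is therefore near. We have $uh^{-b_u}=q_uh^{a_u-b_u}$, and $h^{a_u-b_u}$ is central. By \eqref{lift}, $\prod_{u\in I}uh^{-b_u}=1$. This is a product-one subsequence of bounded length, so it is short when $m_0$ is large.
\end{enumerate}
Both cases are impossible, and hence $\eta(G_m)\le m+10$.\qed

\end{document}
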